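# A Short Proof of the Fundamental Limits of Matrix Completion with Hierarchical Similarity Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn, Elmahdy, Mohajer and Suh determined how many noisy entries are needed to recover a low-rank rating matrix when a hierarchical social graph is also observed. We give a short, self-contained proof of their theorem. For achievability, two applications of the triangle inequality replace the enumeration of error patterns. For the converse, one exchange argument, applied to two items or to two users, covers all three regimes and shows that the error probability tends to one. In one regime, the original converse tacitly requires that the prescribed distances between rating vectors leave room to alter the matrix. We state this requirement and prove that the converse is false without it.

## I. Introduction

A recommender system observes few ratings, but it often has a social graph in which users with similar tastes are more likely to be linked. It is natural to ask how many ratings such a graph is worth. Ahn, Elmahdy, Mohajer and Suh [1] answered this question for users who form clusters, each divided into groups whose rating vectors are linearly related. They found a sharp threshold on the observation probability, given by a maximum of three terms.

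Their proof is long mainly because the grouping and the rating vectors are both unknown. It classifies candidate matrices by all overlaps between true and estimated groups and all distances between true and estimated rating vectors. It then counts each class and estimates six families of misclassified user pairs. We show that this classification can be avoided. All comparisons refer to the September 2021 arXiv text of [1].

### A. Related Works

*1) Connection to Matrix Completion with Graph Side Information:* The closest work to [1] is its precursor [2], which proves the case of two clusters with three groups each. Sharp thresholds are also known for two clusters [3], several clusters [4], discrete preference levels [5], item graphs [6] and hypergraphs [7]. From [1]–[3] we keep maximum likelihood (ML) decoding, the split into small and large errors, and the exchange of two users in the converse. A strong converse for a related model appears in [6].

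*2) Connection to Community Detection:* Exact recovery thresholds for stochastic block models were obtained in [8], [9], and with node attributes in [10]. In [10] the attribute laws are given, whereas here they depend on the unknown rating vectors. Our profiles are square-root versions of the community profiles of [9]. The way we align labels is borrowed from analyses of $k$-means in spectral clustering, such as [11]. Working with a small set of users, to decouple their observations, comes from [8].

*3) Connection to Hypothesis Testing:* Lemma 1 is the Bhattacharyya bound [12]. Lemma 5 uses the classical tilting method [13], which is applied to block models in [1], [14], [15].

### B. Main Contributions

The simplification rests on three observations.

- The sum over all candidate rating vectors factors over the items and is bounded by a constant, for every grouping, right or wrong (Lemma 2).
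- A user's ratings and edges can be encoded in one Euclidean vector. Grouping errors and clustering errors are then handled by one inequality (Lemma 3).
- The converse needs only independent events about single items or single users. Exchanges that share a user, which [1, Sec. VI-B] treats as independent, never have to be compared.

The proof covers noiseless observations. It does not use the standing assumptions of the proof in [1] that $p=\Theta(\log n/n)$ and that the linear relations are known to the decoder.

### C. Notation

We write $[n]=\{1,\dots,n\}$. The number of positions in which two vectors or two matrices differ is $\Lambda(\cdot,\cdot)$, and $\|\cdot\|$ is the Euclidean norm. Logarithms are natural. Limits are taken as $n\to\infty$, and all asymptotic estimates are uniform over the instances considered.

### D. Paper Outline

Sections II and III give the model and the theorem, and Section IV rewrites the threshold as three inequalities. Sections V and VI prove achievability and the converse. Section VII concludes. The auxiliary statements are proved in the appendices.

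## II. Problem Formulation

There are $m$ items and $n$ users. The users form $c$ clusters of $g$ groups each. Fix a prime $q$ and an integer $1\le r\le g$, and put
$$K=cg,\qquad N=n/K,\qquad d=g-r+1.$$

An *instance* $\xi=(z,U)$ has two parts. The *labeling* $z:[n]\to[c]\times[g]$ places $N$ users in each group. The *table* $U\in\mathbb F_q^{K\times m}$ has one row $u_a$ for each group $a$. The rating matrix $X=U_z$ has $u_{z(i)}$ as its $i$th row.

Within a cluster, any $r$ rows of $U$ are linearly independent and span the others. Equivalently, the columns of that block span a $(g,r)$ MDS code. The codes may be prescribed, as in [1], or unknown. Two columns that agree in $r$ positions of a cluster agree throughout it, so
$$\text{any two columns of a table are equal or differ in at least } d \text{ positions.}\tag{1}$$

Let $\delta_g m$ and $\delta_c m$ be the smallest distances between rows of the ground truth table, within a cluster and across clusters respectively. The class $\mathcal M^{(\delta)}$ consists of all instances whose corresponding distances are at least these. In particular, some member attains both values. As in the proof in [1], $\delta_g$ and $\delta_c$ are bounded away from zero.

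We observe a matrix $Y$ and a graph $\mathcal G$ on $[n]$, with all entries and edges independent.

1. The entry $Y(i,t)$ is the erasure symbol $*$ with probability $1-p$. It equals $X(i,t)$ with probability $p(1-\theta)$, and each other symbol with probability $p\theta/(q-1)$.
2. Users $i$ and $l$ are adjacent with probability $\pi_{il}$. This is $\alpha\frac{\log n}{n}$ within a group, $\beta\frac{\log n}{n}$ between groups of one cluster, and $\gamma\frac{\log n}{n}$ between clusters. There are no loops, but we set $\pi_{ii}=\alpha\frac{\log n}{n}$.

The parameters $c,g,r,q$, $\theta\in[0,(q-1)/q)$ and $\alpha\ge\beta\ge\gamma>0$ are constants. With $P_\xi$ denoting the law of $(Y,\mathcal G)$, the worst-case error probability of an estimator $\psi$ is
$$P_e^{(\delta)}(\psi)=\max_{\xi=(z,U)\in\mathcal M^{(\delta)}}P_\xi[\psi(Y,\mathcal G)\ne U_z].$$

We call $\mathcal M^{(\delta)}$ *flexible* if, in one of its tables, two vectors at distance exactly $d$ each occur $m^{1-o(1)}$ times as columns.

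## III. Main Results

Let $I_{\mu,\nu}=(\sqrt\mu-\sqrt\nu)^2$, and define
$$p(s)=\frac{1}{\Big(\sqrt{1-\theta}-\sqrt{\frac{\theta}{q-1}}\Big)^2}\max\left\{\frac{sK}{d}\frac{\log m}{n},\ \frac{\log n}{\delta_g m}\Big(s-\frac{I_{\alpha,\beta}}{K}\Big),\ \frac{\log n}{\delta_c m}\Big(s-\frac{I_{\alpha,\gamma}+(g-1)I_{\beta,\gamma}}{K}\Big)\right\}.$$
The second term is omitted if $g=1$, and the third if $c=1$.

**Theorem 1 (Optimal Sample Complexity).** *Let $m=\omega(\log n)$ and $\log m=o(n)$, and fix $\epsilon>0$.*

*(a) If $p\ge p(1+\epsilon)$, the ML estimator over $\mathcal M^{(\delta)}$ satisfies $P_e^{(\delta)}\to0$.*

*(b) If $p\le p(1-\epsilon)$, every estimator satisfies $P_e^{(\delta)}\to1$. When this inequality holds only through the first term of the maximum, the class is assumed to be flexible.*

*For a flexible class, the optimal observation probability is therefore $p^\star=p(1)$.*

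Part (a) is proved in Section V and part (b) in Section VI.

This is [1, Theorem 1], where the converse asserts that the error does not vanish and flexibility is not mentioned. The argument in [1, Sec. VI-B1] changes a column of the table without checking that the result stays in $\mathcal M^{(\delta)}$. The next proposition shows that flexibility can fail only at extremal distances, and that it is exactly the condition on the class needed for the theorem to hold. The proposition is proved in Appendix F and is not used in the proof of Theorem 1.

**Proposition 1.**

*(i) The class is flexible if, for some constant $\kappa>0$, it has a member whose two minimum distances are at least $(\delta_g+\kappa)m$ and $(\delta_c+\kappa)m$. This holds whenever $\limsup\max\{\delta_g,\delta_c\}<1-1/q$.*

*(ii) Suppose the class is not flexible, $\theta=0$ and $I_{\alpha,\beta}\ge 2K$. Then for some $\epsilon>0$ and $p=p(1-\epsilon)$, some estimator has $P_e^{(\delta)}\to0$ along a subsequence.*

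**Remark 1.** Inflexible classes exist. Take $(c,g,r,q)=(2,2,2,2)$ and $(\delta_g,\delta_c)=(1,\frac12)$, with $m$ even. The rows of a table are $u,\ \mathbf 1+u,\ v,\ \mathbf 1+v$, where $u$ and $v$ are nonconstant and at distance $m/2$. No two columns are at distance $d=1$.

## IV. Information-Theoretic Interpretation of Theorem 1

Put
$$I=p\Big(\sqrt{1-\theta}-\sqrt{\tfrac{\theta}{q-1}}\Big)^2 .$$
This is the squared Hellinger distance $\frac12\sum(\sqrt P-\sqrt Q)^2$ between the laws $P,Q$ of an entry of $Y$ under two different ratings.

Suppose that two hypotheses specify the laws of the same list of entries and edge indicators. Charge $I$ for each entry to which they assign different ratings. Charge $\frac12(\sqrt\mu-\sqrt\nu)^2$ for each pair to which they assign edge probabilities $\mu$ and $\nu$. We call the total charge their *divergence* $D$. For two instances $\xi$ and $\xi'$, with primes marking the quantities of $\xi'$,
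$$D=I\,\Lambda(X,X')+\sum_{i<l}h_{il},\qquad h_{il}=\tfrac12\Big(\sqrt{\pi_{il}}-\sqrt{\pi'_{il}}\Big)^2.\tag{2}$$

Let $(e_x)_{x\in\mathbb F_q}$ be the standard basis of $\mathbb R^q$. The *profile* of user $i$ is
$$\phi_i=\tfrac1{\sqrt2}\Big(\big(\sqrt I\,e_{X(i,t)}\big)_{t\in[m]},\ \big(\sqrt{\pi_{il}}\big)_{l\in[n]}\Big)\in\mathbb R^{qm+n}.$$
Users of the same group have the same profile, and
$$\|\phi_i-\phi'_j\|^2=I\,\Lambda\big(X(i,:),X'(j,:)\big)+\tfrac12\sum_{l}\Big(\sqrt{\pi_{il}}-\sqrt{\pi'_{jl}}\Big)^2.\tag{3}$$

Apply (3) to two groups of one instance. If they share a cluster, the sum has $2N$ terms comparing $\alpha$ with $\beta$. Otherwise it has $2N$ terms comparing $\alpha$ with $\gamma$, and $2(g-1)N$ terms comparing $\beta$ with $\gamma$. All other terms vanish. The squared distance between the two profiles is thus at least
$$\Delta_g=\delta_g mI+\frac{I_{\alpha,\beta}}{K}\log n\qquad\text{or}\qquad\Delta_c=\delta_c mI+\frac{I_{\alpha,\gamma}+(g-1)I_{\beta,\gamma}}{K}\log n,$$
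respectively. Equality holds for groups that attain $\delta_g$ or $\delta_c$.

The condition $p\ge p(s)$ now reads
$$dNI\ge s\log m,\qquad \Delta_g\ge s\log n,\qquad \Delta_c\ge s\log n.\tag{4}$$
Likewise, $p\le p(s)$ means that at least one of these holds with $\le$ in place of $\ge$. In words, changing one item must cost $\log m$, and moving one user must cost $\log n$.

## V. The Achievability Proof

Assume (4) with $s=1+\epsilon$. Set $J=\frac{\log m}{dN}$, so that $I\ge(1+\epsilon)J$. Fix the true instance $\xi=(z,U)$, with matrix $X$. A candidate $\xi'=(z',V)$ has matrix $X'=V_{z'}$ and divergence $D$ from $\xi$.

### A. The Auxiliary Lemmas

The first lemma bounds the probability that a given candidate is at least as likely as the truth.

**Lemma 1.** $P_\xi\big[P_{\xi'}(Y,\mathcal G)\ge P_\xi(Y,\mathcal G)\big]\le e^{-D}$.

*Proof:* See Appendix A.

The second lemma disposes of the unknown rating vectors.

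**Lemma 2.** *There is a constant $C=C(q,K)$ such that, for every labeling $z'$,*
$$\sum_V e^{-J\Lambda(X,V_{z'})}\le C,$$
*where $V$ ranges over all matrices in $\mathbb F_q^{K\times m}$ that satisfy (1).*

*Proof:* See Appendix B.

Call a candidate *near* if $D\le n\sqrt{\log n}$, and *far* otherwise. To *relabel* a candidate is to permute the names of its $K$ groups, in both $z'$ and $V$. Its matrix, edge probabilities and divergence are kept as they were, and (1) still holds. The third lemma separates the errors of a near candidate into user errors and item errors.

**Lemma 3.** *For large $n$, every near candidate can be relabeled so that*
$$D\ge\Big(1+\frac\epsilon2\Big)\Gamma,\qquad\text{where }\ \Gamma=\Lambda(z,z')\log n+J\Lambda(X,V_z).$$

*Proof:* See Appendix C.

### B. The Achievability Proof of Theorem 1

By Lemma 1 and the union bound, it suffices to show that the sum of $e^{-D}$ over candidates with $X'\ne X$ tends to zero.

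By (2), $J\Lambda(X,X')\le D/(1+\epsilon)$. There are at most $K^n$ labelings, so Lemma 2 gives
$$\sum_{\text{far}}e^{-D}\le e^{-\frac{\epsilon}{1+\epsilon}n\sqrt{\log n}}\sum_{z',V}e^{-J\Lambda(X,V_{z'})}\le CK^ne^{-\frac{\epsilon}{1+\epsilon}n\sqrt{\log n}}\to0 .$$

Relabel each near candidate as in Lemma 3. A given pair $(z',V)$ then arises from at most $K!$ candidates. If $X'\ne X$, then $z'\ne z$ or $V\ne U$, and so
$$\Gamma\ge\Gamma_0:=\min\{\log n,(\log m)/d\}\to\infty.$$
The sum of $e^{-\Gamma}$ splits into a sum over $z'$, which factors over the users, and a sum over $V$, which Lemma 2 bounds. Hence
$$\sum_{\text{near},\ X'\ne X}e^{-D}\le K!\,e^{-\epsilon\Gamma_0/2}\sum_{z',V}e^{-\Gamma}\le K!\,e^{-\epsilon\Gamma_0/2}\Big(1+\frac Kn\Big)^nC\to0 .$$
This proves Theorem 1(a). ∎

**Remark 2.** The argument uses only (1), (4) and $m,n\to\infty$. In particular, part (a) remains true when $\delta_g$ and $\delta_c$ tend to zero.

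## VI. The Converse Proof

Assume $p\le p(1-\epsilon)$, where we may take $\epsilon<1$. The growth conditions on $m$ give $p\to0$.

### A. The Auxiliary Lemmas

An estimator cannot single out the truth when many instances are at least as likely.

**Lemma 4.** *Let $\mathcal F\subseteq\mathcal M^{(\delta)}$ be a nonempty set of instances with distinct rating matrices. Suppose that under each $\xi\in\mathcal F$, with probability at least $1-\eta$, at least $R$ members of $\mathcal F$ have likelihood at least that of $\xi$. Then $P_e^{(\delta)}(\psi)\ge1-\eta-1/R$ for every $\psi$.*

*Proof:* See Appendix D.

For symmetric hypotheses, the exponent in Lemma 1 is sharp.

**Lemma 5.** *Let $P$ and $Q$ be the laws of a list of entries and edge indicators under two hypotheses, as in Section IV. Suppose that an involution of the sample space exchanges $P$ and $Q$. If their divergence satisfies $D\le(1-\epsilon)\log\ell$, where $\ell\to\infty$, then for large $n$*
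$$P[Q\ge P]=Q[P\ge Q]\ge\ell^{-1+\epsilon/2}.$$

*Proof:* See Appendix E.

Call a sample drawn from one of $P,Q$ *misleading* if it is at least as likely under the other. Take $\ell^{1-o(1)}$ independent samples from either law. By Lemma 5, the number of misleading ones is binomial with mean tending to infinity. Thus, for every fixed $R$,
$$\text{with probability }1-o(1),\text{ at least }R\text{ of the samples are misleading.}\tag{5}$$

### B. The Converse Proof of Theorem 1

By passing to subsequences, we may assume that the same inequality in (4) is reversed for all $n$, with $s=1-\epsilon$. Fix $R$. In each case we verify the hypothesis of Lemma 4 with $\eta=o(1)$.

*1) Failure Proof for the Perfect Clustering/Grouping Regime:* Suppose that $dNI\le(1-\epsilon)\log m$ and that the class is flexible. Take a table in which $w$ and $w'$, at distance $d$, each occur $m^{1-o(1)}$ times. Fix a labeling $z$, and let $\mathcal F$ consist of the instances obtained by rearranging the columns of this table. Let any member of $\mathcal F$ be the truth.

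The columns of $Y$ are independent. Those of type $w$ have a common law $P$, and those of type $w'$ have a common law $Q$. The divergence is $dNI$. The two laws are exchanged by transposing the symbols $w_{z(i)}$ and $w'_{z(i)}$ in each entry $i$.

By (5) with $\ell=m$, there are $R$ misleading columns of each type with probability $1-o(1)$. Exchanging the types of two misleading columns, one of each type, does not decrease the likelihood. This gives at least $R$ distinct members of $\mathcal F$, as required.

*2) Failure Proof for the Grouping-Limited and Clustering-Limited Regimes:* Suppose that $\Delta_g$ or $\Delta_c$ is at most $(1-\epsilon)\log n$. Take a table $U$ and groups $a\ne b$ that attain the corresponding minimum distance. Let $\mathcal F$ consist of all instances with table $U$. Their rating matrices are distinct because the rows of $U$ are distinct. Let any member of $\mathcal F$ be the truth.

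Fix a set $S$ containing $\lceil n/\log^2n\rceil$ users from each of the groups $a$ and $b$. The *record* of $i\in S$ consists of its row of $Y$ and its edge indicators to users outside $S$. The records are independent, with one law $P$ for group $a$ and one law $Q$ for group $b$. By (3), the divergence is at most $(1-\epsilon)\log n$.

To exchange $P$ and $Q$, pair the users of group $a$ outside $S$ with those of group $b$ outside $S$. If the two groups lie in different clusters, also pair the users in the other groups of one cluster with those in the other groups of the second. Now exchange the edge indicators of paired users, and transpose the symbols $u_a(t)$ and $u_b(t)$ in each entry $t$. This is the required involution.

By (5) with $\ell=n$, each of the two groups has $R$ users with misleading records, with probability $1-o(1)$. Select the first $R$ in each. The selection is independent of the edges inside $S$. Hence the probability that a selected user has a neighbor in $S$ is at most
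$$2R\,|S|\,\alpha\frac{\log n}{n}=o(1).$$

Suppose that no selected user has such a neighbor. Exchange the labels of a selected user $i$ of group $a$ and a selected user $j$ of group $b$. The likelihood factors of their two records do not decrease. For each $l\in S\setminus\{i,j\}$, the factors $1-\pi_{il}$ and $1-\pi_{jl}$ trade places. Every other factor is unchanged. We again obtain at least $R$ members of $\mathcal F$ that are at least as likely as the truth.

In all cases, Lemma 4 gives $\liminf P_e^{(\delta)}(\psi)\ge1-1/R$. Since $R$ is arbitrary, Theorem 1(b) follows. ∎

## VII. Conclusion

The threshold of [1] expresses two requirements: changing one item must cost $\log m$ in divergence, and moving one user must cost $\log n$. Above the threshold, these costs add up and the union bound factors. Below it, two items or two users can be exchanged without lowering the likelihood. Determining the optimal constant for inflexible classes is a question we leave open.

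## References

[1] J. Ahn, A. Elmahdy, S. Mohajer, and C. Suh, "On the fundamental limits of matrix completion: Leveraging hierarchical similarity graphs," arXiv:2109.05408, 2021.

[2] A. Elmahdy, J. Ahn, C. Suh, and S. Mohajer, "Matrix completion with hierarchical graph side information," *NeurIPS*, 2020.

[3] K. Ahn, K. Lee, H. Cha, and C. Suh, "Binary rating estimation with graph side information," *NeurIPS*, 2018.

[4] J. Yoon, K. Lee, and C. Suh, "On the joint recovery of community structure and community features," *Allerton Conference*, 2018.

[5] C. Jo and K. Lee, "Discrete-valued latent preference matrix estimation with graph side information," arXiv:2003.07040.

[6] Q. Zhang, V. Y. F. Tan, and C. Suh, "Community detection and matrix completion with social and item similarity graphs," *IEEE Trans. Signal Process.*, vol. 69, 2021.

[7] Z. Ma, Q. Zhang, and Z. Wang, "Matrix completion with hypergraphs: Sharp thresholds and efficient algorithms," arXiv:2401.08197.

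[8] E. Abbe, A. S. Bandeira, and G. Hall, "Exact recovery in the stochastic block model," *IEEE Trans. Inf. Theory*, vol. 62, no. 1, 2016.

[9] E. Abbe and C. Sandon, "Community detection in general stochastic block models: Fundamental limits and efficient algorithms for recovery," *FOCS*, 2015.

[10] M. Dreveton, F. S. Fernandes, and D. R. Figueiredo, "Exact recovery and Bregman hard clustering of node-attributed stochastic block model," arXiv:2310.19854.

[11] J. Lei and A. Rinaldo, "Consistency of spectral clustering in stochastic block models," *Ann. Statist.*, vol. 43, no. 1, 2015.

[12] T. Kailath, "The divergence and Bhattacharyya distance measures in signal selection," *IEEE Trans. Commun. Technol.*, vol. 15, no. 1, 1967.

[13] C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels. I," *Inform. Control*, vol. 10, no. 1, 1967.

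[14] A. Y. Zhang and H. H. Zhou, "Minimax rates of community detection in stochastic block models," *Ann. Statist.*, vol. 44, no. 5, 2016.

[15] Z. Zhou and P. Li, "Non-asymptotic Chernoff lower bound and its application to community detection in stochastic block model," arXiv:1812.11269.

## Appendix A: Proof of Lemma 1

The probability is at most $\sum\sqrt{P_\xi P_{\xi'}}$, which factors over entries and user pairs. Each factor is one minus a squared Hellinger distance. An entry contributes $1-I$ if the two ratings differ, and $1$ otherwise. A pair with edge probabilities $\mu$ and $\nu$ contributes
$$1-\tfrac12\big(\sqrt\mu-\sqrt\nu\big)^2-\tfrac12\big(\sqrt{1-\mu}-\sqrt{1-\nu}\big)^2.\tag{6}$$
Drop the last term and use $1-x\le e^{-x}$. ∎

## Appendix B: Proof of Lemma 2

Let $M=q^K$. The columns of $V$ form a set $\mathcal C\subseteq\mathbb F_q^K$ whose distinct elements are at distance at least $d$. There are at most $2^M$ such sets. Fix one. The sum over all $V$ with columns in $\mathcal C$ equals
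$$\prod_{t=1}^m\sum_{w\in\mathcal C}f_t(w),\qquad f_t(w)=e^{-J\Lambda(X(:,t),\,w_{z'})}\le1,$$
where $w_{z'}=(w_{z'(i)})_{i\in[n]}$. For distinct $w,w'\in\mathcal C$, the triangle inequality gives
$$f_t(w)f_t(w')\le e^{-JdN}=1/m.$$
If every term of the inner sum is at most $1/M$, that sum is at most $1$. If some term exceeds $1/M$, every other term is at most $M/m$. In both cases the inner sum is at most $1+M^2/m$. Thus $C=2^Me^{M^2}$ works. ∎

## Appendix C: Proof of Lemma 3

Call user $i$ *steady* if $\|\phi_i-\phi_i'\|\le(\log n)^{1/3}$. By (2) and (3),
$$\sum_i\|\phi_i-\phi'_i\|^2\le2D\le2n\sqrt{\log n},$$
so all but $o(n)$ users are steady. For large $n$, every true group and every candidate group therefore contains a steady user.

In each candidate group, choose a steady user $j$ and name the group $z(j)$. Suppose that a member $i$ of this group has $z(i)\ne z(j)$. Since $\phi'_i=\phi'_j$, the triangle inequality and (4) give
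$$\|\phi_i-\phi'_i\|\ge\|\phi_i-\phi_j\|-\|\phi_j-\phi'_j\|\ge\sqrt{(1+\epsilon-o(1))\log n}.\tag{7}$$
So $i$ is not steady, and every steady user receives its true label. All $K$ names are therefore used, which makes the naming a relabeling. After it, the set $S=\{i:z'(i)\ne z(i)\}$ has size $k=o(n)$, and each of its members satisfies (7).

We split the terms of (2) into two parts. The rows in $S$ and the pairs meeting $S$ contribute
$$\sum_{i\in S}\|\phi_i-\phi_i'\|^2-\sum_{\{i,l\}\subseteq S}h_{il}\ \ge\ (1+\epsilon-o(1))\,k\log n,$$
because the subtracted sum is at most $k^2\alpha\frac{\log n}{n}=o(1)\,k\log n$. Each group has at least $N-k$ users outside $S$, so the remaining rows contribute at least
$$I(N-k)\Lambda(U,V)\ \ge\ (1+\epsilon-o(1))\,J\Lambda(X,V_z).$$
Adding the two bounds proves the lemma. ∎

## Appendix D: Proof of Lemma 4

Suppose that, at an outcome $y$, at least $R$ members of $\mathcal F$ are at least as likely as $\xi$. Then $P_\xi(y)\le\frac1R\sum_{\xi'\in\mathcal F}P_{\xi'}(y)$. At each $y$, the estimator is correct for at most one member of $\mathcal F$. Hence
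$$\sum_{\xi\in\mathcal F}P_\xi[\psi\text{ is correct}]\le\eta|\mathcal F|+\frac1R\sum_y\sum_{\xi'\in\mathcal F}P_{\xi'}(y)=\Big(\eta+\frac1R\Big)|\mathcal F|.$$
By averaging, this bound also holds for randomized estimators. So some member of $\mathcal F$ is recovered with probability at most $\eta+1/R$. ∎

## Appendix E: Proof of Lemma 5

The involution shows that the two probabilities are equal. Let $B=\sum\sqrt{PQ}$, and let $T=\sqrt{PQ}/B$, which is again a product law. On the support of $T$, put $L=\log(Q/P)$, so that $P=BTe^{-L/2}$ there. The involution preserves $T$ and negates $L$, so $L$ is symmetric under $T$. By Jensen's inequality,
$$P[Q\ge P]\ge B\,\mathbb E_T\big[e^{-L/2};L\ge0\big]\ge\frac B2\,\mathbb E_T\,e^{-|L|/2}\ge\frac B2\,e^{-\frac12\sqrt{\operatorname{Var}_TL}}.$$

Here $B$ is a product over entries and pairs, and $\operatorname{Var}_TL$ is a sum over them. Only those on which the hypotheses differ matter.

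- An entry contributes the factor $1-I$. Its term of $L$ is bounded on the support of $T$ and vanishes at $*$, which has $T$-probability at least $1-p$. Its variance is therefore $O(p)=O(I)$.
- A pair has charge $h=\Theta(\log n/n)$ and contributes the factor $1-h-O(h^2)$, by (6). Its term of $L$ is $O(1)$ when the edge is present, which has $T$-probability $O(h)$, and is $O(h)$ otherwise. Its variance is therefore $O(h)$.

Since $p\to0$, we obtain $B=e^{-(1+o(1))D}$ and $\operatorname{Var}_TL=O(D)$. With $D\le(1-\epsilon)\log\ell$, this gives $P[Q\ge P]\ge\ell^{-1+\epsilon-o(1)}$. ∎

## Appendix F: Proof of Proposition 1

*(i)* In the given table, keep at most $cr$ columns that span the codes of all clusters. Overwrite $\lfloor\kappa m/2\rfloor$ other columns with zero. Overwrite equally many with a weight-$d$ word of the first cluster's code, padded with zeros. Row distances drop by at most $\kappa m$, so the new table lies in the class and witnesses flexibility.

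For the second claim, take the product of the cluster codes of any member. List its $q^{cr}$ words as columns, as evenly as possible. For groups $a\ne b$, the linear functional $w\mapsto w_a-w_b$ is nonzero on this product, since $u_a\ne u_b$. Hence all row distances in the resulting table are $(1-1/q)m+O(1)$.

*(ii)* Since the class is not flexible, there are $\kappa\in(0,1)$ and a subsequence along which no table has two vectors at distance $d$ that both occur at least $m^{1-\kappa}$ times. Fix $0<\epsilon<\min\{\kappa,1/(d+1)\}$. Then
$$p=p(1-\epsilon)=(1-\epsilon)\frac{\log m}{dN}.$$

Run Section V with the ratings deleted, so that candidates are labelings and $C=1$. As $I_{\alpha,\gamma}\ge I_{\alpha,\beta}\ge2K$, it shows that the graph alone reveals the groups, up to their names, with probability $1-o(1)$.

Given the groups, each entry of $U$ is either seen exactly or erased. Erasures are independent, each with probability $(1-p)^N\le m^{-(1-\epsilon)/d}$. With probability $1-o(1)$, the following three statements hold.

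1. No column has more than $d$ erasures, since $m^{1-(1-\epsilon)(d+1)/d}\to0$.
2. A column has $d$ erasures only if its vector occurs at least $2m^{1-\kappa}$ times in $U$. Indeed, there are $O(m^{1-\kappa})$ other columns, and each has $d$ erasures with probability $O(m^{\epsilon-1})$.
3. For each vector occurring in $U$, at least half of its occurrences have no erasure. This follows from Markov's inequality, as there are at most $q^K$ vectors.

Complete each column to the consistent vector that is seen most often among the erasure-free columns. By statement 3, the true vector is seen at least once. Suppose that another consistent vector is also seen. By (1) and statement 1, the column has exactly $d$ erasures and the two vectors are at distance $d$. By statements 2 and 3, the true vector is then seen at least $m^{1-\kappa}$ times. By the choice of $\kappa$, the other vector occurs fewer times than that. So every column is completed correctly. ∎
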